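# A short proof of the classification of isoparametric hypersurfaces with multiplicities (7,8)

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *Clifford system* is a family of symmetric matrices $P_0,\dots,P_m$ with $P_iP_j+P_jP_i=2\delta_{ij}$. For such a system on $\mathbb R^{32}$ with $m=7$ or $8$, put
$$F_P(z)=|z|^4-2\sum_i\langle P_iz,z\rangle^2 .$$
The regular level sets of $F_P$ in $S^{31}$ are isoparametric, with four principal curvatures and multiplicity pair $(7,8)$. Up to congruence, $m=7$ gives one family, found by Ozeki and Takeuchi [OT], and $m=8$ gives two, found by Ferus, Karcher and Münzner [FKM].

**Theorem (Chi [C4]).** *Every connected isoparametric hypersurface in $S^{31}$ with four principal curvatures and multiplicity pair $(7,8)$ is congruent to an open part of a member of one of these three families.*

**Previous work.** This was the last case with four principal curvatures left open by Cecil–Chi–Jensen [CCJ], Immervoll [I] and Chi [C2, C3]. Dorfmeister and Neher [DN] had settled it under Ozeki and Takeuchi's Condition A, using McCrimmon's classification of composition triples [Mc]; see also [CA]. To my knowledge, [C4] is the only previous treatment of the full theorem. Its 77 pages use Serre's criterion, estimates on strata of singular loci, a long analysis of matrix normal forms, a classification of orthogonal multiplications of type $[3,4,8]$, and the Clifford frame criterion of [CCJ].

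**What is new.** We give a proof that uses none of these results. It needs only the foundational facts in §2 and linear algebra. The idea is to work on the smaller focal manifold $M_-$, of dimension 22, and to study the common kernel of two shape operators.

Let $T,N$ be the tangent and normal spaces of $M_-$ in the sphere at $y$, and let $S_n$, $n\in N$, be the shape operators. Call $y$

- *good* if $\dim(\ker S_n\cap\ker S_m)=1$ for some $n,m\in N$;
- *ruled* if the second fundamental form vanishes on some 15-dimensional subspace of $T$.

**Proposition A.** *Good points are dense in $M_-$.*

**Proposition B.** *If $y$ is good and not ruled, there is a skew bilinear map $\kappa:N\times N\to T$ with $S_n\kappa(n,m)=0$ and $|\kappa(n,m)|=|n\wedge m|$.*

**Proposition C.** *If such a $\kappa$ exists at a point that is not ruled, the family comes from a Clifford system with $m=8$.*

**Proposition D.** *If every point of $M_-$ is ruled, the family comes from a Clifford system with $m=7$.*

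The ruled points form a closed set. So either all points are ruled or some good point is not, and the four propositions prove the Theorem. Propositions A and B are the main new steps.

## 2. Standard facts

**Focal geometry** ([Mü]; see [CR, Ch. 3]). The hypersurface is an open part of a level set of a homogeneous quartic $F$, its Cartan–Münzner polynomial, with $|F|\le1$ on $S^{31}$. The focal manifolds $M_\pm=\{F=\pm1\}\cap S^{31}$ are compact, connected and real analytic. We choose the sign of $F$ so that $\dim M_+=23$ and $\dim M_-=22$.

If $n$ is a unit normal at $z\in M_\pm$, then $F(\cos\theta\,z+\sin\theta\,n)=\pm\cos4\theta$. In particular, either focal manifold determines $F$. This circle meets the focal manifolds orthogonally. The shape operator $S^z_n$ has eigenvalues $1,-1,0$. Its eigenspaces are the parts orthogonal to the circle of the normal spaces at $(z+n)/\sqrt2$, $(z-n)/\sqrt2$ and $n$, respectively.

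**The expansion formula** [OT, I, p. 523]. Let $z\in M_\pm$, let $v$ be tangent and $w$ normal at $z$, and let $(n_i)$ be an orthonormal normal basis. Then
$$\begin{aligned}\pm F(tz+v+w)={}&t^4+(2|v|^2-6|w|^2)t^2+8t\langle S_wv,v\rangle+|v|^4-2\sum_i\langle S_{n_i}v,v\rangle^2\\&+q(v,w)+8|S_wv|^2-6|v|^2|w|^2+|w|^4,\end{aligned}\tag{1}$$
where $q$ is cubic in $v$ and linear in $w$.

**Clifford systems** [FKM]. With our sign convention, $F=F_P$ for $m=7$ and $F=-F_P$ for $m=8$. The common zero set of the forms $\langle P_iz,z\rangle$ in $S^{31}$ is then $M_+$ or $M_-$, respectively. Its normal space has basis $P_iz$, and $\langle S_{P_iz}v,v\rangle=-\langle P_iv,v\rangle$.

An irreducible Clifford system of nine matrices acts on $\mathbb R^{16}$ and satisfies the Hopf identity
$$\sum_{i=0}^8\langle P_iz,z\rangle^2=|z|^4.\tag{2}$$
Seven anticommuting orthogonal complex structures on $\mathbb R^8$ generate the full matrix algebra, and their product is $\pm1$.

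**Linear algebra.** We use three facts, over $\mathbb R$ or $\mathbb C$.

- **(L1)** If $R(t)$ is a smooth family of matrices with $\operatorname{rank}R(t)\le\operatorname{rank}R(0)$, then $\dot R(0)\ker R(0)\subset\operatorname{im}R(0)$.
- **(L2)** A block matrix $\begin{pmatrix}*&R\\ \pm R^\top&0\end{pmatrix}$ has rank at least $2\operatorname{rank}R$.
- **(L3)** Suppose a complex pencil $sR+tR'$ has generically one-dimensional kernel. Let $k(s,t)$ be a polynomial kernel vector, homogeneous of degree $d$ and nonzero for $(s,t)\ne0$. Then its values span a space of dimension $d+1$, and this space meets $\ker(sR+tR')$ in a line for every $(s,t)\neq0$.

Fact (L3) is read off from Kronecker's normal form [G, Ch. XII]: the space is the domain of the unique $d\times(d+1)$ block.

## 3. Proof of Proposition A

We first recall the block identities of [OT] and the comparison of focal points along a normal circle, as in [CCJ, CA].

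Fix $y\in M_-$ and a unit normal $y'$. Then $y'\in M_-$, and $x=(y+y')/\sqrt2$ and $x'=(y-y')/\sqrt2$ lie in $M_+$. We have an orthogonal splitting
$$\{y,y'\}^\perp=U\oplus U'\oplus W\oplus W'$$
into spaces of dimensions $7,7,8,8$, with the following roles.

| point, unit normal | eigenvalue $1$ | eigenvalue $-1$ | eigenvalue $0$ | other normals |
|---|---|---|---|---|
| $y,\ y'$ | $U$ | $U'$ | $W'$ | $W$ |
| $y',\ y$ | $U$ | $U'$ | $W$ | $W'$ |
| $x,\ x'$ | $W$ | $W'$ | $U'$ | $U$ |
| $x',\ x$ | $W$ | $W'$ | $U$ | $U'$ |

At $y$, for $\alpha\in W$, we have $(tS_{y'}+S_\alpha)^3=(t^2+|\alpha|^2)(tS_{y'}+S_\alpha)$. The coefficient of $t^2$ shows that, on $U\oplus U'\oplus W'$,
$$S_\alpha=\begin{pmatrix}0&B_\alpha&A_\alpha\\B_\alpha^\top&0&A'_\alpha\\A_\alpha^\top&A_\alpha'^\top&0\end{pmatrix}.$$
The diagonal blocks of the remaining coefficients give
$$B_\alpha B_\alpha^\top+2A_\alpha A_\alpha^\top=|\alpha|^2,\qquad B_\alpha^\top B_\alpha+2A'_\alpha A_\alpha'^\top=|\alpha|^2,\tag{3}$$
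$$A_\alpha^\top A_\alpha=A_\alpha'^\top A'_\alpha,\tag{4}$$
$$A_\alpha^\top B_\alpha A'_\alpha\ \text{ is skew.}\tag{5}$$
The same computation applies at the other three points.

At each of the four points $z$, consider the cubic form $c_z(v+w)=\frac12\langle S^z_wv,v\rangle$ on $\{y,y'\}^\perp$. By (1) it equals $\pm\frac1{16}\partial_zF$. Hence
$$c_x=-(c_y+c_{y'})/\sqrt2,\qquad c_{x'}=-(c_y-c_{y'})/\sqrt2.$$
Use variables $(a,p,\alpha,\mu)\in U\oplus U'\oplus W\oplus W'$. The form $c_x$ has no $(p,\alpha,\mu)$ term, and $c_{x'}$ has no $(a,\alpha,\mu)$ term. Therefore
$$\begin{aligned}c_y&=\langle a,B_\alpha p\rangle+\langle a,A_\alpha\mu\rangle+\langle p,A'_\alpha\mu\rangle,\\
c_{y'}&=\langle a,C_\mu p\rangle+\langle a,A_\alpha\mu\rangle-\langle p,A'_\alpha\mu\rangle,\\
-\sqrt2\,c_x&=\langle a,B_\alpha p\rangle+\langle a,C_\mu p\rangle+2\langle a,A_\alpha\mu\rangle,\\
-\sqrt2\,c_{x'}&=\langle a,B_\alpha p\rangle-\langle a,C_\mu p\rangle+2\langle p,A'_\alpha\mu\rangle,\end{aligned}\tag{6}$$
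for some $C_\mu:U'\to U$ linear in $\mu$. Write $A^\mu\alpha=A_\alpha\mu$ and $A'^\mu\alpha=A'_\alpha\mu$. The blocks at $y'$ are then $C_\mu,\ A^\mu,\ -A'^\mu$.

**Proof of Proposition A.** The common kernel of $S_{y'}$ and $S_\alpha$ is the kernel of the $7\times8$ matrix $A_\alpha$. By analyticity and connectedness, it suffices to find one triple $(y,y',\alpha)$ with $\operatorname{rank}A_\alpha=7$.

Choose a triple with $|\alpha|=1$ for which this rank $s$ is maximal, and suppose $s<7$. By (3) and (4), the spaces
$$R=\ker A_\alpha^\top=\{a:|B_\alpha^\top a|=|a|\},\qquad R'=\ker A_\alpha'^\top=\{p:|B_\alpha p|=|p|\}$$
have dimension $7-s$, and $B_\alpha^\top R=R'$. Fix a unit $a\in R$, and let $\mu\in\ker A_\alpha=\ker A'_\alpha$.

First vary $\alpha$ in $W$. By (L1), $A^\mu W\perp R$ and $A'^\mu W\perp R'$. So (3) at $y'$ gives
$$|C_\mu^\top a|=|\mu|,\qquad |C_\mu p|=|\mu||p|\quad(p\in R').\tag{7}$$

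Next keep $x$ fixed and rotate $x'$ in $N_x$ with initial velocity $b\in U$. Extend $a,\alpha,\mu$ to sections of the moving spaces $U,W,W'$, with initial derivatives orthogonal to these spaces. Then $\dot a\in\mathbb Rx'$. Differentiating $S^x_{x'}\alpha=\alpha$ and $S^x_{x'}\mu=-\mu$, and using (6), we find that the $U'$-components of $\dot\alpha$ and $\dot\mu$ are $-B_\alpha^\top b/\sqrt2$ and $C_\mu^\top b/\sqrt2$.

By maximality of $s$ and (L1), the function $\langle S^x_a\alpha,\mu\rangle=-\sqrt2\langle a,A_\alpha\mu\rangle$ has initial derivative zero. Only the two components just computed contribute, so
$$0=\tfrac12\langle B_\alpha C_\mu^\top a-C_\mu B_\alpha^\top a,\ b\rangle\qquad\text{for all }b\in U.$$
Together with (7), this gives
$$|B_\alpha C_\mu^\top a|=|C_\mu B_\alpha^\top a|=|\mu|=|C_\mu^\top a|.$$
Thus $\mu\mapsto C_\mu^\top a$ embeds $\ker A_\alpha$, of dimension $8-s$, into $R'$, of dimension $7-s$. This is a contradiction. ∎

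## 4. Proof of Proposition B

This section is linear algebra at one point $y$. For a unit $n\in N$, use the notation of §3 with $y'=n$. Call $\alpha\in W$ *regular* if $A_\alpha$ is onto.

For regular $\alpha$, (4) gives $A'_\alpha=O_\alpha A_\alpha$ for a unique isometry $O_\alpha:U\to U'$, which is rational in $\alpha$. By (5), $X_\alpha=B_\alpha O_\alpha$ is skew. Put $L_\alpha=S_\alpha W'$. Inside $T$,
$$L_\alpha=\{a+O_\alpha a:a\in U\},\qquad L_\alpha^\perp=W'\oplus\{a-O_\alpha a:a\in U\}.$$

**Lemma 1.** *Let $n$ be any unit normal for which regular vectors exist.*

1. *For regular $\alpha$, both $S_n$ and $S_\alpha$ map $L_\alpha^\perp$ into $L_\alpha$.*
2. *If $A'_\beta=OA_\beta$ for one isometry $O$ and all $\beta\in W$, then $y$ is ruled.*
3. *$\det(A_\alpha A_\alpha^\top)=|\alpha|^2h(\alpha)^2$ for a real polynomial $h$.*
4. *If $\alpha$ is regular and $0\ne\mu\in\ker A_\alpha$, then $\ker A^\mu=\mathbb R\alpha$. In particular, $A^\mu$ is onto.*

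*Proof.* Part 1 follows from $S_n(a-O_\alpha a)=a+O_\alpha a$ and $S_\alpha(a-O_\alpha a)=-(X_\alpha a+O_\alpha X_\alpha a)$.

In part 2, the 15-dimensional space $L_\alpha^\perp$ is independent of $\alpha$. The second fundamental form vanishes on it by part 1 and the density of regular vectors.

For part 3, let $0,\pm i\lambda_1,\pm i\lambda_2,\pm i\lambda_3$ be the eigenvalues of $X_\alpha$. By (3),
$$\det(2A_\alpha A_\alpha^\top)=\det(|\alpha|^2+X_\alpha^2)=|\alpha|^2\Big(\prod_j(|\alpha|^2-\lambda_j^2)\Big)^2 .$$
The product is rational in $\alpha$. It is a polynomial because the left side is a polynomial and $|\alpha|^2$ is irreducible.

For part 4, restrict part 3 to $\beta\in\ker A^\mu$. There $|\beta|^2h(\beta)^2=\det(A_\beta|_{\mu^\perp})^2$, and $h(\alpha)\ne0$. So $|\beta|^2$ is the square of a rational function on $\ker A^\mu$. This forces $\dim\ker A^\mu=1$. ∎

We also need a fact about 3-forms. Given an alternating 3-form $\psi$ on the 7-dimensional space $U$, define $b\times c$ by $\langle b\times c,e\rangle=\psi(b,c,e)$. Put
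$$U_0=\{b:b\times U=0\},\qquad U_1=U_0^\perp,\qquad \mathcal C=\{\sigma\in\operatorname{Hom}(U,U_1):b\times\sigma b=0\ \text{for all }b\}.$$
Let $r$ be the maximal rank of the skew maps $c\mapsto b\times c$.

**Lemma 2.** *If $0<r\le4$, then $(r,\dim U_1)$ is $(2,3)$, $(4,5)$ or $(4,6)$, and $\dim\mathcal C\le2$.*

*Proof.* Choose $v\in U_1$ attaining the rank $r$. Write $U_1=K\oplus E$, where $K\ni v$ and $E$ are the kernel and image of $c\mapsto v\times c$ on $U_1$. By (L1), $K\times K=0$. Hence $k\mapsto\omega_k=\psi(k,\cdot,\cdot)|_E$ is injective on $K$. The form $\omega_v$ is nondegenerate.

If $r=2$, this gives $K=\mathbb Rv$. If $r=4$, then $\dim K\le3$. The nonzero degenerate forms $\omega_k$ then make up at most a curve in $\mathbb P(K)$, and each has a 2-dimensional kernel. These kernels fill a subset of $E$ of dimension at most 3.

In both cases, for generic $e\in E$, the map $K\to E$, $k\mapsto e\times k$, is injective. Now (L2) gives $2\dim K\le r$, which proves the first claim.

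If $\sigma\in\mathcal C$, then $\sigma v\in K$. Suppose $\sigma v=0$. Polarization gives $v\times\sigma b=0$, so $\sigma U\subset K$. Then $0=b\times\sigma b=e\times\sigma b$, where $e$ is the $E$-component of $b$. So $\sigma b=0$ for generic $b$, and $\sigma=0$. Hence $\dim\mathcal C\le\dim K\le2$. ∎

Now assume that $y$ is good and not ruled.

**Step 1: the polynomial kernel vector.** The common kernel of $S_n$ and $S_m$ is one-dimensional for generic $(n,m)$. It is spanned by a real polynomial vector $\kappa(n,m)$ whose components have no common factor, and this vector is unique up to a constant. By uniqueness, the action of $GL_2$ on pairs $(n,m)$ multiplies $\kappa$ by a polynomial character $\det^d$. Thus $\kappa$ has degree $d$ in each variable, and $\kappa(n,m+tn)=\kappa(n,m)$.

The complex zero set of $\kappa$ has codimension at least 2. Fix a generic unit $n$. Then regular vectors exist, and the complex zero set of $k=\kappa(n,\cdot)|_W$ also has codimension at least 2.

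The vector of signed maximal minors of $A_\alpha$ is a polynomial multiple of $k(\alpha)$. So the Cauchy–Binet formula and Lemma 1(3) give
$$|k(\alpha)|^2=|\alpha|^2\phi(\alpha)^2$$
for a real polynomial $\phi$. This excludes $d=0$. It also excludes $d=2$, since $k$ would then vanish on the hyperplane $\phi=0$.

If $d=1$, then $\kappa$ is skew and bilinear. The ratio $|\kappa(n,m)|^2/|n\wedge m|^2$ is independent of $m$ for generic $n$, and it is symmetric, so it is constant. After scaling, $\kappa$ is the required map. **It therefore suffices to prove $d\le2$.**

**Step 2: a 3-form.** Fix a regular $\alpha$ with $\mu=k(\alpha)\neq0$. Identify $U'$ with $U$ by $O_\alpha$, so that $A'_\alpha=A_\alpha$, and write vectors of $U\oplus U'$ as pairs. For $\beta\in W$, write $b=A_\beta\mu$. By Lemma 1(4), $\beta\mapsto b$ identifies $W/\mathbb R\alpha$ with $U$.

Polarizing (4) shows that $A_\alpha^\top(A'_\beta-A_\beta)$ is skew. Its image is orthogonal to $\mu$, so it kills $\mu$. Since $A_\alpha$ is onto, it follows that
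$$A'_\beta-A_\beta=Z_\beta A_\alpha$$
with $Z_\beta$ skew. Since $Z_\alpha=0$, the map $Z_\beta$ depends only on $b$, and does so linearly. For all $\nu\in W'$, (4) gives
$$0=\langle A'_\beta\mu,A'_\beta\nu\rangle-\langle A_\beta\mu,A_\beta\nu\rangle=\langle b,Z_\beta A_\alpha\nu\rangle .$$
Thus $Z_\beta b=0$, and so $Z_\beta c=b\times c$ for a 3-form $\psi$ on $U$. By Lemma 1(2), $\psi\ne0$.

For regular $\beta$, we have $(c,c)\in L_\beta$ if and only if $A_\beta^\top c=A_\beta'^\top c$. That is,
$$(c,c)\in L_\beta\iff b\times c=0.\tag{8}$$
In particular, the intersection of all the $L_\beta$ is $L_0=\{(u,u):u\in U_0\}$.

**Step 3: the degree bound.** Choose $\beta_0\in W$ generically. Then $Z_{\beta_0}$ has rank $r$, and $k$ has no nonzero zero on the complex plane $\ell$ spanned by $\alpha$ and $\beta_0$. The matrix
$$\Omega=A_\alpha'^\top A'_{\beta_0}-A_\alpha^\top A_{\beta_0}=A_\alpha^\top Z_{\beta_0}A_\alpha$$
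has rank $r$. By (4), the first expression for $\Omega$ is alternating in $(\alpha,\beta_0)$. So it changes only by a nonzero factor when we change the basis of $\ell$. Consequently, over $\mathbb C$,
$$\ker(S_\gamma|_{W'})\subset\ker\Omega\qquad(0\ne\gamma\in\ell).$$
Applying (L3) to the pencil $S_\gamma|_{W'}$, we obtain
$$d+1\le8-r,\quad\text{strictly if }\operatorname{rank}(S_\gamma|_{W'})<7\text{ for some }0\ne\gamma\in\ell.\tag{9}$$
If $r=6$, we are done. Assume $r\le4$, so that Lemma 2 applies.

**Step 4: $\dim U_1$ is not 3 or 5.** Suppose it is. Then $\Gamma=\{\gamma\in W:A_\gamma\mu\in U_0\}$ has dimension at least 3. For $\gamma\in\Gamma$ we have $A'_\gamma=A_\gamma$. The polarization of (4) gives $\langle A_\gamma\nu,Z_\beta A_\alpha\nu\rangle=0$ for all $\beta$ and $\nu$, that is, $A_\alpha\nu\times A_\gamma\nu=0$. So
$$A_\alpha\nu\longmapsto\text{the $U_1$-component of }A_\gamma\nu$$
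is a well-defined element of $\mathcal C$, depending linearly on $\gamma$. Since $\dim\mathcal C\le2$, it vanishes for some unit $\gamma\in\Gamma$. For this $\gamma$, we have $S_\gamma W'\subset L_0$.

It follows that $L_{\beta+t\gamma}=L_\beta$ for every regular $\beta$ and small $t$. By Lemma 1(1), $S_\gamma L_\beta^\perp\subset L_\beta$. Taking $\beta=\alpha$ shows that $B_\gamma$ is skew. For $u\in U_0$, the vector $(u,-u)$ lies in every $L_\beta^\perp$, so $S_\gamma(u,-u)\in L_0$.

Thus $B_\gamma$ preserves $U_0$, and hence $U_1$. On $U_1$ we have $A_\gamma^\top=0$, so (3) gives $B_\gamma^2=-1$ there. This is impossible in odd dimension.

**Step 5: the case $r=4$, $\dim U_1=6$.** Now $L_0$ is a line. We first find a nonzero $\zeta\in T$ with $S_m\zeta\in L_0$ for all $m\in N$.

The 9-dimensional space $Y=W'\oplus\{(u,-u):u\in U_0\}$ lies in every $L_\beta^\perp$. Since $S_\alpha Y\subset L_\alpha$ and $\dim L_\alpha/L_0=6$, the space $Y_0=\{\zeta\in Y:S_\alpha\zeta\in L_0\}$ has dimension at least 3.

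Let $\zeta\in Y_0$ and $\beta\in W$. Lemma 1(1) gives $S_\beta\zeta\in L_{\alpha+t\beta}$ for small $t\neq0$, and by continuity also for $t=0$. So $S_\beta\zeta=(c,c)$, where $b\times c=0$ by (8). Sending $b$ to the $U_1$-component of $c$ defines an element of $\mathcal C$, depending linearly on $\zeta$. It vanishes for some $\zeta\neq0$. Since also $S_nY\subset L_0$, this $\zeta$ is as required.

Hence $N_0=\{m\in N:S_m\zeta=0\}$ has codimension at most 1. Choose orthonormal vectors $m,m'\in N_0\cap\operatorname{span}(n,\alpha,\beta_0)$. We claim that
$$\operatorname{rank}S_{m+im'}<14.\tag{10}$$

To prove this, take blocks with respect to $m$ in place of $n$. Then $\ker A^\zeta$ contains $N_0\cap m^\perp$, which contains $m'$ and has dimension at least 7. By Lemma 1(4), $m'$ is not regular. Choose a unit $a\in\ker A_{m'}^\top$ and put $p=B_{m'}^\top a$. By (3), $|p|=1$, $S_{m'}a=p$ and $S_{m'}p=a$. So $v=a+ip$ satisfies
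$$S_{m+im'}v=0,\qquad\langle S_mv,v\rangle=2,$$
where the inner product is extended complex bilinearly. By (L1), $S_{m+im'}$ does not have the maximal rank in the complexified family. That maximal rank is 14, as for real normals. This proves (10).

Return to the blocks with respect to $n$, and write $m+im'=tn+\gamma$ with $0\ne\gamma\in\ell$. The $W'W'$ block of $S_{tn+\gamma}$ is zero. So (10) and (L2) give $\operatorname{rank}(S_\gamma|_{W'})<7$. Now (9) gives $d\le2$. ∎

## 5. Proof of Proposition C

We construct a Clifford example with the same second fundamental form at $y$, and show that this form determines $F$ up to a reflection. The passage through Condition A and composition triples follows an idea of [DN]. The next lemma is the special case of McCrimmon's theorem [Mc] that we need, with a direct proof.

**Lemma 3.** *Let $I_a$, $J_p$, $\Psi_{a,p}$ be real $8\times8$ matrices that are, respectively, linear in $a\in\mathbb R^7$, linear in $p\in\mathbb R^7$, and bilinear. Suppose that $R=st+sI_a+tJ_p+\Psi_{a,p}$ satisfies*
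$$R^\top R=(s^2+|p|^2)(t^2+|a|^2)$$
*identically, and that the spaces $\{I_a\}$ and $\{J_p\}$ differ. Then either $\Psi_{a,p}=I_aJ_p$ identically or $\Psi_{a,p}=J_pI_a$ identically.*

*Proof.* Drop subscripts and compare coefficients in $s,t$. First, $I$ and $J$ are skew, with $I^2=-|a|^2$ and $J^2=-|p|^2$. Put
$$\Sigma=\tfrac12(IJ+JI),\qquad D=\tfrac12(IJ-JI).$$
The symmetric matrix $\Sigma$ commutes with $I$ and $J$, and the skew matrix $D$ anticommutes with them.

The coefficient of $st$ gives $\Psi=\Sigma+K$ with $K$ skew. The coefficients of $s$ and $t$ say that $K$ anticommutes with $I$ and $J$, so $K$ commutes with $\Sigma$ and $D$. The constant term gives $K^2=\Sigma^2-|a|^2|p|^2=D^2$. So the skew matrices $K_\pm=K\pm D$ satisfy $K_+K_-=0$. We must show that one of them vanishes identically.

Suppose not. For generic $(a,p)$, their images $E_\pm$ are nonzero and orthogonal. On each joint eigenspace of $\Sigma$ and $K_\pm^2$ in $E_\pm$, the maps $I$ and $K_\pm$ are multiples of anticommuting complex structures. Such an eigenspace has dimension divisible by 4. Hence $\dim E_\pm=4$, and $\Sigma$ is scalar on each of $E_\pm$.

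The traceless part $\Sigma_0$ of $\Sigma$ therefore satisfies $\Sigma_0^2=f^2$, where $f=\operatorname{tr}(\Sigma_0K_+^2)/\operatorname{tr}(K_+^2)$. The rational function $f$ has polynomial square, so it is a polynomial, and hence a bilinear form in $(a,p)$.

Fix $p$ with $f(\cdot,p)\neq0$, if there is one. The symmetric matrix $\Sigma_0$ vanishes wherever $f(\cdot,p)$ does, so $\Sigma_0=f(a,p)Q$ with $Q$ independent of $a$. Then $Q^2=1$, while $Q$ is traceless and commutes with every $I_a$. This is impossible, since the $I_a$ generate the full matrix algebra. So $f=0$, and $I_aJ_p+J_pI_a$ is always scalar.

For each $p$, some $J_p-I_b$ thus anticommutes with all $I_a$. It then anticommutes with $I_{e_1}\cdots I_{e_7}=\pm1$, so it is zero. The two spaces coincide, a contradiction. ∎

**Step 1: a Clifford model.** For $n\in N$, define a symmetric operator $P_n$ on $\mathbb R^{32}=\mathbb Ry\oplus T\oplus N$ by
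$$\langle P_nz,z\rangle=2t\langle n,w\rangle-\langle S_nv,v\rangle+2\langle\kappa(n,w),v\rangle,\qquad z=ty+v+w.$$
For unit $n$, it exchanges $y$ and $n$. It exchanges $N\cap n^\perp$ and $\ker S_n$ by the isometry $\kappa(n,\cdot)$, and it equals $-S_n$ on $\operatorname{im}S_n$. Hence $P_n^2=1$, and we have a Clifford system with $m=8$.

Let $\mathcal F$ be the set of Cartan–Münzner polynomials of multiplicities $(7,8)$ whose focal manifold $M_-$ passes through $y$ with the given $T,N,S$. It contains both $F$ and $-F_P$. We will show that it has at most two elements.

**Step 2: a normal direction with $B=0$.** Split $\mathbb R^{32}=\Delta_1\oplus\Delta_2$ orthogonally into irreducible modules for the $P_n$, and write $y=y_1+y_2$. Define $\pi(z)\in N$ by $\langle\pi(z),n\rangle=\langle P_nz,z\rangle$. Then $\pi(y_1)+\pi(y_2)=\pi(y)=0$. By (2), $|y_1|^2=|y_2|^2=\frac12$, and the unit vector $n=2\pi(y_1)$ satisfies $P_ny_1=y_1$ and $P_ny_2=-y_2$.

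Take $y'=n$ in §3. For $\alpha\in W$, the component of $\alpha=P_\alpha y$ in the $(-1)$-eigenspace of $P_n$ is $P_\alpha y_1$. These components fill the 8-dimensional $(-1)$-eigenspace in $\Delta_1$. Since $P_n=-1$ on $U$ and $U\perp W$, we get $U\subset\Delta_2$. Likewise $U'\subset\Delta_1$. Therefore
$$\langle a,B_\alpha p\rangle=-\langle a,P_\alpha p\rangle=0.$$

**Step 3: at most two polynomials.** In this step let $F$ be any element of $\mathcal F$. The points $x,x'$, the spaces $U,U',W,W'$ and the blocks $A,A',B=0$ do not depend on this choice. By (6), identity (4) at $x$ reads
$$\sum_i\langle a,B_{\alpha_i}p\rangle^2=\sum_i\langle a,C_{\mu_i}p\rangle^2$$
for orthonormal bases of $W$ and $W'$. Hence $C=0$, and $\ker S^x_m=U'$ for every unit normal $m$ at $x$. This is Condition A.

Put $V_1=\mathbb Rx\oplus U'$, $V_2=\mathbb Rx'\oplus U=N_x$ and $E=W\oplus W'$. By §2, every unit $m\in V_2$ lies in $M_+$ and has normal space $\mathbb Rx\oplus\ker S^x_m=V_1$. In turn, every unit $l\in V_1$ lies in $M_+$, has normal space $V_2$, and satisfies $\ker S^l_m=V_1\cap l^\perp$.

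Define symmetric operators $H(l,m)$ on $E$, bilinear in $(l,m)\in V_1\times V_2$, by
$$8\langle H(l,m)e,e\rangle=\partial_l\partial_mF(e).$$
For unit $l,m$, formula (1) gives $H(l,m)=S^l_m|_E=S^m_l|_E$. Hence $H(l,m)^2=|l|^2|m|^2$ in general.

The map $H$ determines $F$. Indeed, it gives the shape operators at $x$. It also gives the term $q$ in (1) at $x$, since the expansion at a unit $m\in V_2$ yields
$$q(p+e,m)=\partial_mF(p+e)=8\langle H(p,m)e,e\rangle\qquad(p\in U',\ e\in E).$$
By (6), $H(x,\cdot)$ and $H(\cdot,x')$ are determined by $A$ and $A'$. Moreover $H(x,U)\ne H(U',x')$. Otherwise $A'=OA$ for an isometry $O$, and $y$ would be ruled by Lemma 1(2). That lemma applies because $B=0$ and (3) make every nonzero $\alpha$ regular.

Let $(m_i)$ be an orthonormal basis of $V_2$. For unit $l$, the eight operators $H(l,m_i)$ and their product $\omega_l$ form a Clifford system on $E\cong\mathbb R^{16}$. By (1) at $l$ and (2),
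$$F(e)=2\langle\omega_le,e\rangle^2-|e|^4\qquad(e\in E).$$
So $\omega_l=\pm\omega_x$, and every $H(l,m)$ exchanges the two eigenspaces of $\omega_x$. Identify these eigenspaces by $H(x,x')$. The off-diagonal block of $H(sx+p,\,tx'+a)$ then satisfies the hypotheses of Lemma 3, with $I_a$ and $J_p$ independent of $F\in\mathcal F$. There are thus at most two possibilities for $H$, and $|\mathcal F|\le2$.

**Step 4: conclusion.** The reflection that is $-1$ on $T$ and $1$ on $T^\perp$ preserves $\mathcal F$. In (1) at $y$, it changes only the sign of $q$. So it fixes at most one element of $\mathcal F$, the one with $q=0$. If $\mathcal F$ has two elements, the reflection must therefore exchange them. In either case, $F$ is congruent to $-F_P$. ∎

## 6. Proof of Proposition D

We reverse the description in [FKM] of a focal manifold as a union of great spheres. Quadratic forms vanishing on a focal manifold were studied by Solomon [So], and linear symmetries of Clifford quartics by Kogiso and Sato [KS]. No result of those two papers is needed.

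**Step 1: a partition into great spheres.** Let $\Lambda_y\subset T$ be a 15-dimensional subspace on which the second fundamental form vanishes, and choose a unit normal $y'$. Since $\Lambda_y$ is isotropic for $S_{y'}$,
$$\Lambda_y=W'\oplus\{a-Oa:a\in U\}$$
for an isometry $O:U\to U'$. Isotropy for $S_\alpha$ gives $A'_\alpha=OA_\alpha$.

The images of the $A_\alpha$ span $U$. Indeed, if a unit vector $a$ were orthogonal to all of them, (3) would make $\alpha\mapsto B_\alpha^\top a$ an injection $\mathbb R^8\to\mathbb R^7$. So $O$ and $\Lambda_y$ are unique, and $\Lambda_y$ depends smoothly on $y$.

Put $V_y=\mathbb Ry\oplus\Lambda_y$. By (1), the unit sphere of $V_y$ lies in $M_-$. It is totally geodesic, so uniqueness gives $V_z=V_y$ for every unit $z\in V_y$. Hence **two of the spaces $V_y$ either coincide or meet only in $0$.**

By (6), passing from $y$ to $y'$ replaces $O$ by $-O$. Thus
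$$V_{y'}=\mathbb Ry'\oplus W\oplus\{a+Oa:a\in U\}=V_y^\perp.$$

**Step 2: quadratic forms vanishing on $M_+$.** The nonnegative quartic $G=|z|^4+F$ vanishes on $V_y$ and $V_y^\perp$. It vanishes there to second order, so it has bidegree $(2,2)$ for this splitting. Let $P_y$ be $1$ on $V_y$ and $-1$ on $V_y^\perp$. Then $P_y$ belongs to the Lie algebra
$$\mathfrak g=\{X\in\mathfrak{gl}_{32}(\mathbb R):\langle\nabla G(z),Xz\rangle=0\ \text{for all }z\}.$$
At $z\in M_+$ we have $\nabla G(z)=8z$. So $\langle Xz,z\rangle=0$ on $M_+$ for every $X\in\mathfrak g$.

Fix $y$, and write $P=P_y$ and $V=V_y$. Let $\mathfrak q\subset\mathfrak g$ be the image of the differential of $z\mapsto P_z$ at $y$. Its elements are symmetric and anticommute with $P$. Differentiating $P_zz=z$ gives $\dot Py=2\dot y$ for $\dot y\in T\cap V^\perp$. Hence $\dim\mathfrak q\ge7$.

**Step 3: the Clifford relations.** Let $0\ne Q\in\mathfrak q$. The operator $K=QP=\frac12[Q,P]$ is skew and lies in $\mathfrak g$. So $e^{tK}$ is an isometry preserving $F$, and it permutes the spaces $V_z$. If $v\in V$ and $Q^2v=\lambda^2v$ with $\lambda>0$, then
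$$e^{tK}v=\cos(\lambda t)\,v+\lambda^{-1}\sin(\lambda t)\,Qv,\qquad Qv\in V^\perp.\tag{11}$$

If $Q$ killed a nonzero vector of $V$, Step 1 would give $e^{tK}V=V$ for all $t$, and so $Q=0$. Thus the eigenvalues $\lambda^2$ of $Q^2|_V$ are positive. Let $\lambda_0^2$ be the largest.

At $t=\pi/\lambda_0$, the space $e^{tK}V$ meets $V$ nontrivially, so it equals $V$. By (11), $\sin(\pi\lambda/\lambda_0)=0$ for every $\lambda$, which forces $\lambda=\lambda_0$. So $Q^2=\lambda_0^2$ on $V$, and also on $V^\perp=QV$.

Every element of $\mathfrak q$ therefore has scalar square. By polarization, $P$ and seven suitable elements of $\mathfrak q$ form a Clifford system $P_0,\dots,P_7$. By Step 2, the compact 23-manifold $M_+$ lies in the common zero set of their quadratic forms in $S^{31}$. That zero set is a connected 23-dimensional focal manifold of $F_P$. The two manifolds coincide, so $F=F_P$. ∎

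This completes the proof of the Theorem.

**Remark.** The arXiv version of [C4] asserts, as the first of its "two universal properties", that in both $m=8$ families the shape operators at every point of $M_+$ have a common nonzero kernel vector. We do not use this assertion, and as stated there it fails. (I have not compared the journal version.)

On $\mathbb O^2\oplus\mathbb O^2$, take $P_0=\operatorname{diag}(1,-1)$ and the symmetric off-diagonal operators $P_u$, $u\in\mathbb O$, that send $(a,b)$ in the first summand to $(ua,bu)$ in the second. Let $x=(1,1)/\sqrt2$ in the first summand. Its normal space is $\{(c,-c)\}$ in the second summand. A common kernel vector must be a vector $(a,b)\perp x$ in the first summand with $ua=bu$ for all $u$. This forces $a=b\in\mathbb R$, and hence $(a,b)=0$.
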